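\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\D{\mathcal{D}}
\def\Hom{\mathrm{Hom}}
\def\proj{\mathrm{proj}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{\large\bf Jordan-H\"{o}lder theorems for derived categories of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-derived-simple gentle algebras are classified for every $n$. For gentle algebras of finite global dimension, all possible composition factors are listed and the algebras satisfying the Jordan-H\"{o}lder theorem are determined. In infinite global dimension these algebras are determined under two numerical hypotheses, neither of whose bounds can be lowered.
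\end{abstract}

\section{\large Introduction}

We work over an algebraically closed field $k$, and an algebra always means a finite dimensional unital $k$-algebra. A recollement \cite{BBD} of derived categories of algebras breaks the derived category of an algebra $A$ into two smaller ones. Repeating this until only derived simple algebras remain, one obtains composition factors. The Jordan-H\"{o}lder theorem is said to hold for $A$ if they do not depend on the choices made. It holds for piecewise hereditary algebras \cite{AKL}, for blocks of group algebras \cite{LY} and, by a theorem of Qin \cite{Qin}, for derived discrete algebras. Qin also showed that the $n$-derived-simple derived discrete algebras are, up to derived equivalence, $k$ and the 2-truncated cycle algebras. The Jordan-H\"{o}lder theorem fails in general \cite{AKLY}, and Kalck \cite{Kal17} found a gentle counterexample of global dimension two.

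Connected derived discrete algebras are gentle, except for those of Dynkin type $D$ or $E$. So one would like to know which gentle algebras are derived simple, and which satisfy the Jordan-H\"{o}lder theorem. Their derived categories are modelled by marked surfaces with line fields \cite{HKK,LP,OPS}, and they have a complete numerical derived invariant \cite{APS,Opp}. Semiorthogonal decompositions correspond to cuts of the surface, as shown by Kop\v{r}iva and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS}; see also Chang, Jin and Schroll \cite{CJS} and Hu, Liu and Zhao \cite{HLZ}. However, a cut produces \emph{graded} gentle algebras in general, whereas our questions concern ordinary algebras. The surfaces admitting silting objects were found in \cite{JSW}. We need to know which admit tilting objects, and we determine this in Proposition~\ref{P-real}. The cases of one and two cycles are contained in the classifications \cite{BGS,Bob}.

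In this paper we answer the first question completely and the second in a wide range. Let $A$ be a connected gentle algebra whose surface has genus $g$ and carries $m$ marked points on $b$ boundary components. Call a cycle with full relations a \emph{full cycle}, and let $\lambda$ be the number of arrows lying on no full cycle. For $g\geq1$, let $d$ be the greatest common divisor of the winding numbers of the nonseparating curves. Theorem~\ref{T-simple} shows that the derived simple gentle algebras form four explicit families, all with $\lambda\leq3$. Only two of these algebras have finite global dimension, namely $k$ and an algebra $F$ with two simple modules. In finite global dimension, the Jordan-H\"{o}lder theorem fails if and only if $g\geq1$, $d=1$ and $m\geq2$, and then $F$ can occur with any multiplicity from $0$ to $g$. In arbitrary global dimension, Theorem~\ref{T-JH} gives two sufficient conditions for the Jordan-H\"{o}lder theorem, which cover all derived discrete gentle algebras. It shows that one of them is necessary whenever $m\geq4$ and $\lambda>2b$, and in some further cases. For the remaining algebras we have an exact description of the recollements, but no closed criterion. Indeed, deciding which recollements exist there includes the Hurwitz existence problem for three branch points (Proposition~\ref{P-Hur}).

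Section 2 reduces the $n$-recollements of gentle algebras to combinatorics. Section 3 contains the classification of the $n$-derived-simple gentle algebras, and Section 4 contains the Jordan-H\"{o}lder theorems.

\section{\large $n$-recollements on gentle algebras}

The aim of this section is to describe the recollements of a gentle algebra by means of its numerical invariants.

We write $\D A$ for the unbounded derived category of right $A$-modules and $r(A)$ for the number of simple modules. A recollement of $\D A$ relative to $\D B$ and $\D C$ consists of adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^!,j_*)$, with $i_*:\D B\to\D A$ and $j^!:\D A\to\D C$, subject to the axioms of \cite{BBD}. An \emph{$n$-recollement} has $n-1$ further layers of right adjoints, any three consecutive layers forming a recollement \cite{QH}. The following extends \cite[Proposition 1]{Qin}.

\begin{proposition}\label{P-ladder}
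Let $A$ be gentle. In every recollement of $\D A$ relative to $\D B$ and $\D C$, the object $i_*B$ is compact. The recollement extends to an $n$-recollement for every $n$, and $\D A$ also has a recollement relative to $\D C$ and $\D B$.
\end{proposition}

\begin{proof}
The object $Y=i_*B$ lies in $\D^b(\mathrm{mod}\,A)$ by \cite[Lemma 2]{QH}, and $\Hom(Y,Y[i])=0$ for $i\neq0$. As $A$ is Gorenstein \cite{GR}, these groups agree for $i\gg0$ with those in the singularity category \cite{Buc}. The latter is a finite product of orbit categories $\D^b(k)/[s]$ by \cite{Kal15}, so each of its objects is periodic under the shift. Hence $Y$ is zero there, that is, $Y$ is compact. By \cite[Lemma 3]{QH} we can add one layer. The last three layers form a recollement relative to $\D C$ and $\D B$, and the argument can be repeated.
\end{proof}

We now recall the surface model. An \emph{ordered graph} $\Gamma$ is a finite graph without isolated vertices, with a linear order on the half-edges at each vertex. Loops and multiple edges are allowed. The algebra $A(\Gamma)$ has the edges of $\Gamma$ as the vertices of its quiver, and an arrow $h\to h'$ for each pair of consecutive half-edges. The product of $h\to h'$ and $h''\to h'''$ is zero unless $h'=h''$. The gentle algebras are exactly the algebras $A(\Gamma)$; see \cite{OPS}.

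Closing the linear orders to cyclic ones makes $\Gamma$ a ribbon graph, which thickens to an oriented surface $S$. A \emph{corner} is a pair of cyclically consecutive half-edges. It is either an arrow or the \emph{marked corner} of a vertex, leading from the last half-edge to the first. We place each vertex on $\partial S$, in its marked corner, and call it a marked point. A component $f$ of $\partial S$ is called a \emph{face}. We write $f=(m_f,\ell_f)$ if it passes through $m_f$ marked corners and $\ell_f$ arrows. The face is \emph{marked} if $m_f>0$. Otherwise it is a \emph{puncture} of \emph{length} $\ell_f$. The punctures are the full cycles of $A(\Gamma)$, and the global dimension is finite if and only if there are none.

A \emph{grading} of $\Gamma$ gives each arrow an integer degree, and \emph{ungraded} means that all degrees are zero. A grading defines a line field on $S$, whose winding numbers $w$ are computed as follows \cite{LP,APS}. Follow a closed edge path without backtracking. A passage through a vertex from $h$ to $h'$ contributes $1-e$ if $h<h'$ and $e-1$ if $h>h'$, where $e$ is the sum of the degrees of the arrows between $h$ and $h'$. Along a face, an arrow of degree $e$ contributes $1-e$, and a marked corner contributes $e-1$, where $e$ is the sum of all degrees at its vertex. Thus $w(f)=\ell_f-m_f$ for an ungraded graph. For a graded graph we take this equation as the definition of $\ell_f$.

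Let $\Gamma$ be connected and let $g$ be the genus of $S$. We denote by $m$ the number of vertices, by $b$ the number of marked faces, by $P$ the set of punctures, and by $\lambda$ the sum of the $\ell_f$ over the marked faces. Put $\kappa_f=\ell_f-m_f-2$, and $\kappa(I)=\sum_{f\in I}\kappa_f$ for a set $I$ of faces. The Poincar\'e--Hopf formula reads
\begin{equation}\label{E-PH}
\sum_f\kappa_f=4g-4,
\end{equation}
and it applies to connected subsurfaces as well.

For $g\geq1$, let $d\geq0$ be the greatest common divisor of the winding numbers of all nonseparating simple closed curves. If $\alpha_i,\beta_i$ is a geometric symplectic basis, then
\begin{equation}\label{E-d}
d=\begin{cases}\gcd(w(\alpha_1),w(\beta_1),\kappa_f\text{ for all }f)& \text{if } g=1,\\
\gcd(2,w(\alpha_i),w(\beta_i),\kappa_f\text{ for all }i,f)& \text{if } g\geq2.\end{cases}
\end{equation}
For $g=1$ see \cite[Section 1.2]{LP}. For $g\geq2$, note that $w$ is a homomorphism modulo $2$ and that three nonseparating curves bound a pair of pants. If $d$ is even, then so are all winding numbers, and $q=w/2+1$ on simple closed curves defines a quadratic refinement of the intersection form modulo $2$. If $g\geq2$, $d=2$ and all $\kappa_f$ are divisible by $4$, then $\Gamma$ has the \emph{Arf invariant} $\sum_i q(\alpha_i)q(\beta_i)\in\mathbb{F}_2$.

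The \emph{type} of $\Gamma$ consists of $g$, the multiset of pairs $(m_f,\ell_f)$, and, when they are defined, $d$ and the Arf invariant. The type of a disconnected graph is the list of the types of its components. We use the same notation for $A=A(\Gamma)$, and write $m(A)$, $d(A)$ and so on when necessary. For example, $k$ has the single face $(2,0)$. The 2-truncated cycle algebra $\Lambda_s$ with $s$ vertices has genus $0$ and faces $(s,0)$ and $(0,s)$.

We use the following known facts about $A=A(\Gamma)$, where $\Gamma$ is ungraded.

\begin{itemize}
\item[(F1)] Each arc between marked points, that is, each nontrivial edge path without backtracking, defines an indecomposable object of $K^b(\proj A)$ up to shift. This complex has one indecomposable projective summand for each edge of the path. Every other indecomposable $X$ has $\Hom(X,X[1])\neq0$ \cite{OPS}.
\item[(F2)] If the arcs of $X$ and $Y$, which may coincide, have an unavoidable crossing in the interior of $S$, then $\Hom(X,Y[i])\neq0\neq\Hom(Y,X[1-i])$ for some $i$ \cite[Section 3]{OPS}.
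\item[(F3)] A \emph{dissection} is a system $\Gamma'$ of arcs without interior crossings, meeting all marked points, of which $S$ is a regular neighbourhood. It is an ordered graph. Choose one object for each arc. Their sum generates $K^b(\proj A)$, and its graded endomorphism algebra is $A(\Gamma')$, with a grading that has the same winding numbers as $\Gamma$. Every such grading is obtained by shifting the objects. See \cite[Section 3]{HKK}, \cite[Section 2]{LP} and \cite[Section 3]{APS}. (The first two references assume $P=\emptyset$. One reduces to this case by attaching a pendant edge in each puncture, which presents $A$ as $eA'e$.)
\item[(F4)] Two graded ordered graphs have the same type if and only if their surfaces are related by an orientation preserving homeomorphism respecting marked points and winding numbers \cite[Corollary 1.2.6]{LP}. Two gentle algebras are derived equivalent if and only if they have the same type \cite{APS,Opp}.
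\end{itemize}

Let $\Gamma_B$ and $\Gamma_C$ be ungraded ordered graphs. Identify $t$ distinct vertices of $\Gamma_B$ with $t$ distinct vertices of $\Gamma_C$, listing the half-edges of $\Gamma_C$ first at each common vertex. This creates $t$ new arrows, the \emph{joins}, to which we give arbitrary degrees. We call the resulting graded graph a \emph{gluing} of $\Gamma_B$ and $\Gamma_C$, and we call the components of $\Gamma_B$ and $\Gamma_C$ its \emph{pieces}. The next proposition is a version of the results of \cite{KS,CJS,HLZ} that keeps track of the gradings.

\begin{proposition}\label{P-glue}
Let $A$ be gentle and let $B,C$ be nonzero algebras. Then $\D A$ has a recollement relative to $\D B$ and $\D C$ if and only if $A$ has the type of a gluing of graphs $\Gamma_B$ and $\Gamma_C$ whose algebras are derived equivalent to $B$ and $C$.
\end{proposition}

\begin{proof}
Suppose that $A$ has the type of such a gluing. By (F4) the gluing can be drawn as a dissection of $S$. By (F3) there are compact objects $X$ and $Y$ which together generate $\D A$, whose graded endomorphism algebras are $A(\Gamma_C)$ and $A(\Gamma_B)$ in degree zero, and which satisfy $\Hom(X,Y[i])=0$ for all $i$. Such a pair defines the required recollement \cite[Proposition 1]{Han}.

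Conversely, take a recollement with $B$ and $C$ basic, and put $X=j_!C$ and $Y=i_*B$. These objects are compact by Proposition~\ref{P-ladder}, they have no self-extensions, and $\Hom(X,Y[i])=0$ for all $i$. By (F1) and (F2), their indecomposable summands are given by arcs without interior crossings. There are $r(B)+r(C)=r(A)$ summands \cite[Proposition 6.5]{AKLY}. They span $K_0(K^b(\proj A))$, because for compact $Z$ the triangle $j_!j^!Z\to Z\to i_*i^*Z\to$ has compact terms. So they form a basis.

Let $V$ be the set of marked points. By (F1), the reduction of this Grothendieck group modulo $2$ is $H_1(S,V;\mathbb{F}_2)$, and the class of an object is the class of its arc. Hence the union $G$ of $V$ and our arcs satisfies $H_*(S,G;\mathbb{F}_2)=0$. Remove an open regular neighbourhood of $G$. By excision, each remaining component has zero homology relative to its frontier. So it is a disc attached along an interval, or an annulus attached along one circle. Thus the arcs form a dissection. By (F3), at each vertex the half-edges belonging to $X$ precede those belonging to $Y$, and the subgraphs belonging to $X$ and $Y$ are ungraded, with algebras $C$ and $B$. So the dissection is a gluing.
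\end{proof}

In particular $B$ and $C$ are gentle up to Morita equivalence, which also follows from \cite{SZ}.

\begin{lemma}\label{L-count}
Let $\Gamma$ be a connected gluing of $\Gamma_B$ and $\Gamma_C$ with $t$ joins.

{\rm(1)} The punctures of $\Gamma$ are those of the pieces, with the same lengths. Moreover $m=m(B)+m(C)-t$ and $\lambda=\lambda(B)+\lambda(C)+t$, and $m(E)\leq m$ for each piece $E$.

{\rm(2)} Make the identifications one at a time. If the two marked corners lie on different faces $(m',\ell')$ and $(m'',\ell'')$, these merge into $(m'+m''-1,\ell'+\ell''+1)$. The genera add if two components are connected, and otherwise the genus grows by one. If the two corners lie on the same face, it splits in two and the genus is unchanged. Changing the degree of the join then transfers an arbitrary integer between the values of $\ell$ on the two faces.

{\rm(3)} The surfaces of the pieces embed disjointly in $S$, with the same winding numbers. Hence $d$ divides $d(E)$ for every piece $E$ of positive genus, and $d$ divides $\ell_c-m_c$ for every face $c$ of a piece that is nonseparating in $S$.
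\end{lemma}

\begin{proof}
A face through a join passes from $\Gamma_C$ to $\Gamma_B$, and it can return only through a marked corner. This proves the assertion on punctures. For any grading, the sum of all $\ell_f$ is the number of arrows, which gives the formula for $\lambda$. The assertions on $m$ are clear. An identification replaces two marked corners by one marked corner and one join, and it reconnects the faces through them. The total contribution to the winding numbers grows by $2$, and the degree of the join enters the two new contributions with opposite signs. Together with (\ref{E-PH}) this gives (2). Part (3) follows from the definitions.
\end{proof}

To apply Proposition~\ref{P-glue} we must know the types of the ungraded graphs. The following operation is a combinatorial analogue of breaking up a zero of a differential, as in \cite{KZ}.

\begin{lemma}\label{L-split}
Let $f$ be a face of an ungraded graph along which the marked corners of $f$ are consecutive. Let $(m_i,\ell_i)\neq(0,0)$ be finitely many pairs of nonnegative integers with $\sum m_i=m_f$ and $\sum(\ell_i-2)=\ell_f-2$. Then $f$ can be split into faces $(m_i,\ell_i)$ by adding edges inside it.
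\end{lemma}

\begin{proof}
Write a face as a cyclic word in $\mathsf M$ (marked corner) and $\mathsf I$ (arrow). Inserting a half-edge in a corner creates a new letter $\mathsf I$ on whichever side of the old letter we choose. Adding an edge means doing this twice and cutting the word between each new letter and the letter that produced it.

Given two pairs with $\ell_1\leq\ell_2$, we can cut $\mathsf M^{m_f}\mathsf I^{\ell_f}$ in this way into $\mathsf M^{m_1}\mathsf I^{\ell_1}$ and $\mathsf I^{\ell_2-1}\mathsf M^{m_2}\mathsf I$. One new letter is the last letter of the second word. The other is the first letter of that word if $\ell_2\geq2$, and the last letter of the first word if $\ell_1=\ell_2=1$. In both new faces the marked corners are consecutive. Given more pairs, split off one with least $\ell_i$ and use induction. The remaining face has $\ell=\ell_f+2-\ell_i=2+\sum_{j\neq i}(\ell_j-2)$, which is positive whether $\ell_i\leq1$ or $\ell_i\geq2$.
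\end{proof}

An \emph{abstract type} is a list of data of the above form, with $m_f\geq0$ and $m=\sum m_f\geq1$, which satisfies (\ref{E-PH}), and in which $d$ divides all $\kappa_f$ and lies in $\{1,2\}$ if $g\geq2$.

\begin{proposition}\label{P-real}
An abstract type is the type of a connected gentle algebra if and only if $\ell_f\geq0$ and $(m_f,\ell_f)\neq(0,0)$ for all $f$, and one of the following holds:

{\rm(R1)} $g=0$ or $1\leq d\leq m$;

{\rm(R2)} $g=1$, $m\geq2$ and $d=0$;

{\rm(R3)} $g=1$, $d=m+1$, $b=2$, and one marked face is $(m-1,0)$.
\end{proposition}

\begin{proof}
Call a path through all the vertices $v_1,\dots,v_m$ \emph{monotone} if its $i$-th edge is last at $v_i$ and first at $v_{i+1}$. Such a path exists if and only if all $m$ marked corners are consecutive along one face. Any further edge between $v_i$ and $v_j$ closes up with the path to a cycle of winding number $\pm(|i-j|+1)$.

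{\it Necessity.} The conditions on the faces are clear. Suppose that (R1) fails. The fundamental cycles of a spanning tree generate $H_1(S)$, and any two can be made to cross at most once. So two of them cross exactly once, and these are nonseparating. A cycle has $|w|\leq m$, and a loop has $w=\pm1$. Hence $m=1$ would give $d=1$. So $m\geq2$, and therefore $g=1$. If $d=0$ we have (R2).

Otherwise $d>m$, so every nonseparating cycle has winding number zero. By (\ref{E-d}), $d$ is the greatest common divisor of the $\kappa_f$. By (\ref{E-PH}), some face has $\kappa_f\leq-d$, that is, $m_f\geq d-2+\ell_f\geq m-1+\ell_f$. If $b\geq2$, this gives (R3). If $b=1$, then $\ell_f\leq1$, so there is a monotone path. All its fundamental cycles have nonzero winding number, and one of them is nonseparating. This is a contradiction.

{\it Sufficiency of} (R1). If $g=0$ and $m=1$, then (\ref{E-PH}) forces a puncture $(0,1)$. We start from a single loop and apply Lemma~\ref{L-split} to its face $(1,0)$. In the other cases, note that adding an edge inside a face changes neither the genus nor the winding numbers of the old curves. By (\ref{E-d}) and Lemma~\ref{L-split}, it suffices to find a graph with one face and a monotone path, with the given $g$, $m$ and $d$, and with either Arf invariant if $g\geq2$ and $d=2$.

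We add $2g$ edges to a monotone path, keeping it monotone. Read their ends in order at $v_1$, then at $v_2$, and so on. Two fundamental cycles cross exactly when the ends of their edges interlace. There is one face if the intersection matrix is invertible modulo $2$.

For $g=0$ we add nothing. For $d=1$ we add loops at $v_1$ in the order $a_1b_1a_1b_1\cdots a_gb_ga_gb_g$. For $g=1$ and $d\geq2$ we add two edges from $v_1$ to $v_d$, in the same order at both ends. For $g\geq2$ and $d=2$ we add edges from $v_1$ to $v_2$ in blocks of size $2$ or $4$. The blocks come in opposite orders at the two vertices, and the edges within a block come in the same order. All fundamental cycles then have $w=\pm2$, so $q=0$ on them, and two of them cross exactly when they lie in the same block. A block of size $2$ carries the form $x_1x_2$, of Arf invariant $0$. A block of size $4$ carries the nondegenerate form $\sum_{i<j}x_ix_j$, which has six zeros and so has Arf invariant $1$. Using one block of size $4$ or none gives both values.

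{\it Sufficiency of} (R2) {\it and} (R3). Let $\Theta$ have two vertices joined by three edges, in the same order at both ends. It has genus $1$, its cycles have winding number $0$, and its only face is $\mathsf{MIIMII}$. Attaching a pendant edge in a face adds $(1,1)$ to that face. If it is attached in a marked corner, the new marked corner is adjacent to the old one.

In case (R2) all faces are of the form $(m_f,m_f+2)$. Start from $\Theta$ if some $m_f\geq2$. Otherwise start from $\Theta$ with its face cut into two faces $(1,3)$. Create faces $(0,2)$ by doubling edges, and then attach pendant edges as required. In case (R3), attach $m-2$ pendant edges to $\Theta$ so as to obtain $m-1$ consecutive marked corners, and split these off as a face $(m-1,0)$. The other face has one marked corner, so Lemma~\ref{L-split} applies to it. By (\ref{E-d}) the result has $d=m+1$.
\end{proof}

\begin{remark}\label{R-R3}
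In case (R3), let $(1,\ell)$ be the second marked face. Since $d\geq3$ divides every $\kappa_f$, all punctures have $\kappa_f\geq0$. Equation (\ref{E-PH}) leaves three possibilities:
\begin{itemize}
\item $\ell=0$, $d=3$ and $\kappa(P)=6$;
\item $\ell=3$ and $\kappa(P)=d$;
\item $\ell=d+3$, and all punctures have length $2$.
\end{itemize}
\end{remark}

We can now split off the field in three ways, which we call \emph{moves}.

\begin{lemma}\label{L-moves}
Let $A$ and $B$ be connected gentle algebras. Suppose that the type of $B$ arises from that of $A$ in one of the following ways.

{\rm(a)} A face with $m_f\geq2$ is replaced by $(m_f-1,\ell_f-1)$, and all other data are kept.

{\rm(b)} Two marked faces are replaced by $(m_f+m_{f'},\ell_f+\ell_{f'}-2)$. The genus is kept, $\gcd(d(B),\kappa_f)=d$ if $g\geq1$, and the Arf invariant is kept if $A$ has one.

{\rm(c)} The genus $g\geq1$ is replaced by $g-1$, and a face with $m_f\geq2$ and $\ell_f\geq3$ is replaced by $(1,1)$ and $(m_f-1,\ell_f-3)$. If $g\geq2$, then $d$ is kept.

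\noindent Then $\D A$ has a recollement relative to $\D B$ and $\D k$.
\end{lemma}

\begin{proof}
We glue a single edge to the graph of $B$ so as to obtain the type of $A$, and apply Proposition~\ref{P-glue}. The faces are computed by Lemma~\ref{L-count}(2). For (a), attach one end of the edge in the face $(m_f-1,\ell_f-1)$.

For (b), attach the two ends at the first and the $(m_f+1)$-st marked corner along the new face. This splits it into faces with $m_f$ and $m_{f'}$ marked corners, and a suitable degree for one join gives the values $\ell_f$ and $\ell_{f'}$. A symplectic basis for $B$ is also one for the gluing, so $d$ and the Arf invariant are as required.

For (c), attach one end in each of the two new faces. This restores the face $(m_f,\ell_f)$ and the genus $g$. Extend a symplectic basis for $B$ by the face $\alpha=(1,1)$, which has $w(\alpha)=0$, and by a curve $\beta$ passing once along the new edge. The degree of a join can be chosen to give $w(\beta)$ any value. If $A$ has no Arf invariant, take $w(\beta)=d$ and use (\ref{E-d}). Otherwise $q(\alpha)=1$, so one of the values $w(\beta)=0,2$ gives the Arf invariant of $A$.
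\end{proof}

\begin{remark}\label{R-apply}
Proposition~\ref{P-real} tells us when such an algebra $B$ exists. Move (a) applies to a face with $m_f\geq2$ and $\ell_f\geq1$ if $g=0$ or $1\leq d<m$. Move (c) applies to every face with $m_f\geq2$ and $\ell_f\geq3$ if $g\geq1$. Move (b) applies whenever $\ell_f+\ell_{f'}\geq2$, with $d(B)=d$, if $A$ satisfies (R1) or (R2). It also applies in the last case of Remark~\ref{R-R3}, with $d(B)=0$.
\end{remark}

\section{\large $n$-derived-simple gentle algebras}

We now determine the gentle algebras that cannot be decomposed.

An algebra is \emph{$n$-derived-simple} if its derived category has no $n$-recollement relative to the derived categories of two nonzero algebras. For gentle algebras this does not depend on $n$, by Proposition~\ref{P-ladder}, and we just say \emph{derived simple}. A derived simple algebra is connected. So let $A$ be connected. A gluing with the type of $A$ then has $t\geq1$ joins, and Lemma~\ref{L-count}(1) shows at once that $A$ is derived simple if $\lambda=0$.

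We call $A$ \emph{narrow} if $\lambda\geq1$, some marked face $f_0$ equals $(1,\lambda)$, and either $b=1$ or $\lambda=1$.

\begin{lemma}\label{L-narrow}
A narrow algebra fails to be derived simple if and only if there are a set $I$ of faces other than $f_0$ and an integer $0\leq h\leq g$ such that
\begin{equation}\label{E-sum}
1\leq4h-\kappa(I)\leq\lambda.
\end{equation}
In that case $\D A$ has a recollement relative to $\D B$ and $\D C$ with $C$ derived simple.
\end{lemma}

\begin{proof}
We have $m=1$ or $\lambda=1$. By Lemma~\ref{L-count}, a gluing with the type of $A$ has one join and two pieces. The merged face has $\ell\geq1$, so it is $f_0$, and it arises from faces $(1,\ell')$ and $(1,\ell'')$ with $\ell'+\ell''=\lambda-1$. Let the first piece have genus $h$, and let $I$ be the set of its other faces. Then (\ref{E-PH}) gives $\ell'+1=4h-\kappa(I)$, which proves (\ref{E-sum}).

Conversely, suppose that (\ref{E-sum}) holds, and define $\ell'$ and $\ell''$ by these equations. If $g\geq1$, then $d=1$. Indeed, either $m=1$, or $\kappa_{f_0}=-2$ and $\kappa(I)$ is odd. By Proposition~\ref{P-real}, there is an algebra $C$ of genus $h$ with faces $(1,\ell')$ and $I$, and an algebra $B$ of genus $g-h$ with the face $(1,\ell'')$ and the remaining faces. We may take $d=1$ for each of them that has positive genus. Gluing them with one join gives the type of $A$. If $4h-\kappa(I)$ is chosen minimal, then $C$ is derived simple, because $\lambda(C)=0$ or by the first part of the proof.
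\end{proof}

There are two further families, in which every decomposition is obstructed by $d$.

\begin{lemma}\label{L-exc}
The algebra $A$ is derived simple in each of the following cases:

{\rm(1)} $g\geq1$, $d=m\geq2$, and the only marked face is $(m,2)$;

{\rm(2)} $g=1$, $d=m+1$, and the marked faces are $(m-1,0)$ and $(1,3)$.
\end{lemma}

\begin{proof}
Suppose that a gluing of $\Gamma_B$ and $\Gamma_C$ has the type of $A$. Let $H$ be the connected bipartite graph whose vertices are the pieces and whose edges are the $t$ joins. If $H$ is a tree, then $g$ is the sum of the genera of the pieces, and $b-1=\sum_E(b(E)-1)$ and $m-1=\sum_E(m(E)-1)$. We also use the following observation. If there are only two pieces, and the joined vertices of one piece lie on several of its faces, then these faces are nonseparating in $S$.

(1) Here $t\leq2$, so $H$ is a tree or a double edge. Suppose that it is a tree. Some piece $E$ has positive genus, and it has $b(E)=1$ and $\lambda(E)\leq1$. So $E$ satisfies neither (R2) nor (R3), and $1\leq d(E)\leq m(E)\leq m$. Since $m=d$ divides $d(E)$, all these numbers equal $m$. Then $m$ divides $\lambda(E)-2$, so $m=2$. Each other piece has one vertex and hence contains a loop. Its winding number is odd, contrary to $d=2$.

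Suppose that $H$ is a double edge. Then $\lambda(B)=\lambda(C)=0$. If in each piece the two joined vertices lie on one face, then the second identification splits a face, contrary to $b=1$. So some piece has a nonseparating face $(m_c,0)$ with $0<m_c<m$. This contradicts Lemma~\ref{L-count}(3).

(2) Here $t\leq3$, and every piece has $\lambda(E)\leq2$. Suppose that a piece $E$ has genus $1$. As $d$ divides $d(E)$ and $d>m(E)$, it does not satisfy (R1). It does not satisfy (R2), which would give $\lambda(E)\geq4$. So it satisfies (R3), in the first case of Remark~\ref{R-R3}. Then $d=3$, and the punctures of $E$ have $\kappa$-sum $6$. But the punctures of $A$ have $\kappa_f\geq0$ and $\kappa(P)=3$, a contradiction. Thus all pieces have genus $0$. Hence $H$ is not a tree, so $t\geq2$ and $\lambda(B)+\lambda(C)\leq1$.

Let $T$ be the torus obtained by capping the faces of $S$. The faces of a piece sum to zero in $H_1(T)$. So if one of them is nonseparating, then at least two are. Both are marked, with $0<m_c<d$ and $d\mid\ell_c-m_c$. Hence both have $\ell_c\geq1$, which is impossible. Therefore all cycles of the pieces vanish in $H_1(T)$, and $H$ has first Betti number at least $2$. So $H$ is a triple edge, $\lambda(B)=\lambda(C)=0$, and in each piece the three joined vertices lie on one face. The first identification merges these two faces and the second splits the result. The third must merge the two parts again, because $g=1$. We obtain a face with at least three marked corners and $\ell=3$. But $A$ has no such face.
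\end{proof}

We arrive at the classification.

\begin{theorem}\label{T-simple}
Let $n$ be a positive integer. A connected gentle algebra $A$ is $n$-derived-simple if and only if one of the following holds:

{\rm(S1)} $\lambda=0$, that is, every arrow lies on a full cycle;

{\rm(S2)} $A$ is narrow and {\rm(\ref{E-sum})} has no solution;

{\rm(S3)} $g\geq1$, $d=m\geq2$, and the only marked face is $(m,2)$;

{\rm(S4)} $g=1$, $d=m+1$, and the marked faces are $(m-1,0)$ and $(1,3)$.

\noindent In all these cases $\lambda\leq3$. If none of them holds, then $\D A$ has an $n$-recollement relative to $\D B$ and $\D C$ with $B\neq0$ and $C$ $n$-derived-simple.
\end{theorem}

\begin{proof}
We have shown that the listed algebras are derived simple. To bound $\lambda$ we need only consider (S2) with $m=1$. If $g=0$, there is a puncture of length $1$, and taking it as $I$ solves (\ref{E-sum}) with $h=0$. So $g\geq1$, and the choice $I=\emptyset$, $h=1$ shows that $\lambda\leq3$.

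By Lemma~\ref{L-narrow}, it remains to treat an algebra with $\lambda\geq1$ that is not narrow and satisfies neither (S3) nor (S4). It has $m\geq2$, and we show that some move applies.

{\it Case 1.} Two marked faces have $\ell_f+\ell_{f'}\geq2$. Since (S4) is excluded, move (b) applies by Remarks~\ref{R-R3} and~\ref{R-apply}.

{\it Case 2.} $b=1$. Move (a) applies if $g=0$ or $1\leq d<m$. Otherwise $d\in\{0,m\}$ by Proposition~\ref{P-real}. Now $d$ divides $\lambda-m-2$, so $\lambda\leq2$ would force $d=m$ and $\lambda=2$, which is (S3). Hence $\lambda\geq3$, and move (c) applies.

{\it Case 3.} $b\geq2$, and Case 1 does not occur. Then $\lambda=1$. As $A$ is not narrow, it has a face $(m_f,1)$ with $2\leq m_f<m$. Move (a) applies if $g=0$ or $1\leq d<m$. This face excludes (R2) and (R3), so the only other possibility is $g=1$ and $d=m$. Then $m$ divides $m_f+1$, so $m_f=m-1$. The other marked face is $(1,0)$, and hence $d=m=3$. Move (a) leads to the marked faces $(1,0)$ and $(1,0)$ with $d=3$. This type exists by (R3).
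\end{proof}

Let $F$ be the algebra of the graph with one vertex and two loops in the order $abab$. Its quiver has arrows $x,z:a\to b$ and $y:b\to a$, and its relations are $yx=zy=0$. It has genus $1$, the single face $(1,3)$ and $d=1$, and it is one of Happel's derived simple algebras \cite{Hap}. Let $F'$ be a gentle algebra of genus $1$ with faces $(1,3)$ and $(0,2)$. It also has $d=1$. We say that an algebra has \emph{short cycles} if all its punctures have length $1$, or if it has just one puncture, of length $2$. This includes finite global dimension.

\begin{corollary}\label{C-short}
Up to derived equivalence, the derived simple gentle algebras with short cycles are $k$, $\Lambda_1$, $\Lambda_2$, $F$ and $F'$. Those of finite global dimension are $k$ and $F$.
\end{corollary}

\begin{proof}
By (\ref{E-PH}) we have $\lambda=m+4g+2b-4-\kappa(P)$, and here $\kappa(P)\leq0$. Let $m\geq2$. Then $\lambda\geq2$ if $b\geq2$, and $\lambda\geq4$ if $g\geq1$. So only (S1) is possible, with $m=2$, $g=0$, $b=1$ and $\kappa(P)=0$. This gives $k$ and $\Lambda_2$. Let $m=1$. A puncture of length $1$ forces $\lambda=0$ by Lemma~\ref{L-narrow}, which gives $\Lambda_1$. Otherwise $\lambda=4g-1\leq3$, which gives $F$ and $F'$. For these two, (\ref{E-sum}) has no solution.
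\end{proof}

\section{\large Jordan-H\"{o}lder theorems}

In this last section we compare the different ways of decomposing a gentle algebra into derived simple ones.

\begin{definition}
An \emph{$n$-composition-series} of $\D A$ \cite{Qin} is a sequence of algebras $A=B_0,B_1,\dots,B_l=0$ together with $n$-recollements of $\D B_{i-1}$ relative to $\D B_i$ and $\D C_i$, where each $C_i$ is $n$-derived-simple. The $C_i$ are its \emph{factors}. In a \emph{stratification} \cite{AKLY}, both outer terms of each recollement may be decomposed further, until all terms are derived simple. The \emph{Jordan-H\"{o}lder theorem holds} for $A$ if the factors are independent of the stratification, up to order and derived equivalence.
\end{definition}

For gentle algebras, $n$ plays no role by Proposition~\ref{P-ladder}, and composition series exist by Theorem~\ref{T-simple}. We prove uniqueness for all stratifications, and we disprove it by exhibiting composition series. So our results hold for both notions and for every $n$. The cases $n=1,2,3$ correspond to the unbounded, one-sided bounded and bounded derived categories. The Jordan-H\"{o}lder theorem holds for an algebra if and only if it holds for its blocks \cite[Section 7]{AKLY}, so we assume that $A$ is connected.

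Repeated use of Proposition~\ref{P-glue} and Lemma~\ref{L-count} gives the following facts about the factors $E$ of any stratification. Their surfaces embed disjointly in $S$, with the same winding numbers. The punctures of $A$ are distributed among them, $\sum r(E)=r(A)$, and $m(E)\leq m$. We call $\sum g(E)$ the \emph{genus of the stratification}. It is at most $g$. It equals $g$ if $m=1$, because then every gluing has one join.

It is convenient to put
\begin{equation}\label{E-mu}
\mu=\lambda-2b+2=m+4g-2-\kappa(P).
\end{equation}

\begin{lemma}\label{L-merge}
Suppose that $g=0$ and $\mu\geq0$, or that $g\geq1$ and $\mu\geq3$. Then moves {\rm(b)} lead from $A$ to an algebra with the same genus and punctures whose only marked face is $(m,\mu)$. The invariant $d$ is kept, except that it becomes $0$ in case {\rm(R3)}.
\end{lemma}

\begin{proof}
Move (b) preserves $\mu$. As long as $b\geq2$ we have $\lambda\geq2$, so two marked faces have $\ell_f+\ell_{f'}\geq2$. In case (R3) we have $\lambda\geq5$, so we are in the last case of Remark~\ref{R-R3}. Now use Remark~\ref{R-apply}.
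\end{proof}

The main result of the paper is the following.

\begin{theorem}\label{T-JH}
Let $A$ be a connected gentle algebra. The Jordan-H\"{o}lder theorem holds for $A$ in each of the following cases:

{\rm(J1)} $A$ has short cycles, and $g=0$ or $d\neq1$ or $m=1$;

{\rm(J2)} $g=0$, there is exactly one puncture, of length $s$, and no set $I$ of marked faces satisfies $-s\leq\kappa(I)\leq-2$.

\noindent Conversely, if the Jordan-H\"{o}lder theorem holds for $A$, then {\rm(J1)} or {\rm(J2)} holds, provided that $A$ satisfies one of the following conditions:

{\rm(i)} $A$ has short cycles, for instance finite global dimension;

{\rm(ii)} $m\geq4$ and $\lambda>2b$;

{\rm(iii)} $g=0$, $m\geq2$ and $\lambda\geq2b-1$.
\end{theorem}

\begin{proof}
{\it Sufficiency.} Assume (J1). Every factor is listed in Corollary~\ref{C-short}. If $g=0$ or $d\neq1$, then $F$ and $F'$ cannot occur. If $m=1$, then $k$ and $\Lambda_2$ cannot occur. In either case the punctures determine the factors of infinite global dimension, and $r(A)$ determines the multiplicity of the one remaining factor.

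Assume (J2). All factors have genus $0$. One factor $E$ contains the puncture, and the others are $k$. By Theorem~\ref{T-simple}, $E$ satisfies (S1) or (S2). If $b(E)=1$, then its marked face is $(s+\ell,\ell)$ by (\ref{E-PH}), so $\ell=0$ and $E$ has the type of $\Lambda_s$. Suppose that $b(E)\geq2$. Each marked face $c$ of $E$ has $\kappa_c\leq-2$, and these numbers sum to $-s-2$. So $-s\leq\kappa_c\leq-2$. The curve $c$ cuts off a planar subsurface of $S$ on the side away from $E$. Its other boundary components form a set $I$ of marked faces of $A$. Applying (\ref{E-PH}) to this subsurface gives $\kappa(I)=\kappa_c$, contrary to (J2). So the factors are $\Lambda_s$ and $r(A)-s$ copies of $k$.

{\it Necessity.} Suppose that neither (J1) nor (J2) holds. Under (i) this means that $g\geq1$, $d=1$ and $m\geq2$, and then $\mu\geq4$ by (\ref{E-mu}). So under any of (i)--(iii) we are in one of the four cases below. A move only adds a factor $k$. It therefore suffices to find two composition series with different factors for some algebra obtained from $A$ by moves.

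\medskip

{\it Case 1.} $g\geq1$, $d=1$, $m\geq2$ and $\mu\geq3$.

By Lemma~\ref{L-merge} we may assume that the only marked face is $(m,\mu)$. Move (c) leads to a series of genus less than $g$. On the other hand, move (a) can be repeated until $\lambda=0$ or $m=1$. Either way we obtain a series of genus $g$.

\medskip

{\it Case 2.} $g=0$, $m\geq2$, $\mu\geq1$, and there are at least two punctures, one of which, say $y$, has length at least $2$.

We may assume that $b=1$, so that $\lambda=\mu\geq1$. Divide $P$ into possibly empty sets $I_0,\dots,I_\lambda$ with $\kappa(I_j)\geq-1$. By Proposition~\ref{P-real}, there is an algebra $E_j$ of genus $0$ with punctures $I_j$ and one marked face $(\kappa(I_j)+2,0)$. It is derived simple by (S1). Glue the $E_j$ one after another, with one join each time. All intermediate types exist by (R1). The last one has genus $0$, punctures $P$ and one marked face with $\ell=\lambda$, so it is the type of $A$. Thus the $E_j$ are the factors of a composition series.

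Let $N$ be the number of punctures of length $1$. Put $\min(N,\lambda)$ of them into different sets among $I_1,\dots,I_\lambda$, and put all other punctures into $I_0$. If $N\geq\lambda$, then $\kappa(I_0)=\kappa(P)+\lambda=m-2\geq0$. If $N<\lambda$, then $\kappa(I_0)\geq0$ because $I_0$ has no puncture of length $1$. We obtain a second division as follows. If $N\geq1$, move one of the isolated punctures into $I_0$. If $N=0$, move $y$ from $I_0$ into $I_1$. The two divisions give different factors.

\medskip

{\it Case 3.} $g=0$, $\mu\geq1$, there is exactly one puncture, of length $s\geq3$, and some set $I$ of marked faces has $-s\leq\kappa(I)\leq-2$.

Lemma~\ref{L-merge} and move (a) give a series with factors $\Lambda_s$ and copies of $k$. Let $J$ be the set of marked faces outside $I$. It also satisfies $-s\leq\kappa(J)\leq-2$. Put $\ell(I)=2+\sum_{f\in I}(\ell_f-2)$, and define $\ell(J)$ likewise, so that $\ell(I)+\ell(J)=\mu+2$.

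We may assume that $\ell(I),\ell(J)\geq0$. Indeed, suppose that $\ell(I)<0$. Then some $f\in I$ has $\ell_f\leq1$. Moreover $m_f\leq\sum_{f'\in I}m_{f'}=\ell(I)-2-\kappa(I)\leq s-3$. Hence $-s\leq\kappa_f\leq-2$, and we can replace $I$ by $\{f\}$.

As in Lemma~\ref{L-merge}, merge the faces in $I$ into one face and those in $J$ into another. Both have $\ell\leq m_f$. Apply move (a) to each until it has $\ell=0$ or equals $(1,1)$. They do not both become $(1,1)$, since $\kappa(I)+\kappa(J)\leq-5$. The resulting algebra $E$ has two marked faces and $\lambda(E)\leq1$. If $\lambda(E)=0$, it is derived simple. If $\lambda(E)=1$, a decomposition would have a piece with no punctures, with $\lambda=0$ and with a face $(1,0)$. Such a piece would have no arrows and so would be $k$, whose face is $(2,0)$. So $E$ is derived simple in this case too. It is not derived equivalent to $\Lambda_s$, since $b(E)=2$.

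\medskip

{\it Case 4.} $g\geq1$, $d\neq1$, $m\geq4$, $\mu\geq3$, and $A$ does not have short cycles.

Since $d\neq1$, all punctures have $\kappa_f\geq0$. We may assume that $b=1$. As long as $g\geq1$ and $4g-4\geq\kappa(P)$, we have $\lambda\geq m+2$ by (\ref{E-mu}), and we apply (c) followed by (b). Each round lowers $g$ by $1$ and $\lambda$ by $4$, and it leaves $d=2$ if the genus is still positive.

If $\kappa(P)=0$, then there are at least two punctures, all of length $2$. The process ends with $g=0$ and $\lambda=m-2$, and Case 2 applies.

If $\kappa(P)>0$, the process ends with an algebra $A'$ of genus $g'\geq1$ whose marked face $f$ has $\kappa_f<0$. Hence $2\leq d\leq m$ and $\kappa_f\leq-d$. Apply move (a), which preserves $\kappa_f$, until $\lambda=0$ or $m=d$. In the latter case $\lambda=m+2+\kappa_f\leq2$ and $\lambda\equiv2\pmod d$, so $\lambda\in\{0,2\}$. The result is derived simple by (S1) or (S3). Thus $A'$ has a series of genus $g'$.

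If $\lambda(A')\geq3$, then move (c) gives a series of smaller genus. Otherwise at least one round was carried out, so $\lambda(A')\geq m-2$. Then the marked face of $A'$ is $(4,2)$, and $d(A')=2$. The last move (b) started from an algebra with a face $(1,1)$, which has no Arf invariant. So we may choose the Arf invariant of $A'$ freely if it is defined. Take an algebra $B$ of genus $g'-1$ with punctures $P$ and marked faces $(2,0)$ and $(2,0)$, and with $d(B)=2$ if $g'\geq2$. Join these two faces by an edge as in the proof of Lemma~\ref{L-moves}(c), with $w(\beta)=2$. This gluing has genus $g'$, marked face $(4,2)$ and $d=2$, so we may take $A'$ to be of its type. Then $B$ and $k$ are the factors of a series of genus $g'-1$.
\end{proof}

In finite global dimension we can list all the possibilities.

\begin{corollary}\label{C-finite}
Let $A$ be a connected gentle algebra of finite global dimension. Every stratification has $j$ factors $F$ and $r(A)-2j$ factors $k$, for some $j$. If $g=0$ or $d\neq1$, then $j=0$. If $m=1$, then $j=g$. In all other cases the values of $j$ are exactly $0,1,\dots,g$, and each occurs for a composition series.
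\end{corollary}

\begin{proof}
By Corollary~\ref{C-short}, the factors are $k$ and $F$, and $j$ is the genus of the stratification. It remains to realize each $j\leq g$ when $d=1$ and $m\geq2$. By Lemma~\ref{L-merge} we reach the single face $(m,m+4g-2)$. Then $g-j$ rounds of (c) and (b) give an algebra of genus $j$. If $j=0$ we are done. If $j\geq1$, move (a) reduces $m$ to $1$, and every series of the resulting algebra has genus $j$.
\end{proof}

\begin{remark}
(1) A gentle algebra with at most one cycle has $g=0$, and it has either no puncture, or one puncture and $b=1$. So it satisfies (J1) or (J2). Together with \cite{AKL} for the Dynkin types $D$ and $E$, this recovers \cite[Theorem 2]{Qin}. Kalck's counterexample is the case $g=1$, $b=1$, $m=2$, $d=1$ of Corollary~\ref{C-finite}.

(2) A connected cluster-tilted algebra of type $A$ has $g=0$, $b=1$ and $m\geq2$, and its punctures are its oriented $3$-cycles. By (S1) and Theorem~\ref{T-JH}(iii), the Jordan-H\"{o}lder theorem holds for it if and only if it has at most one such cycle or every arrow lies on one.

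(3) Neither bound in (ii) can be lowered. The algebras (S3) of genus $1$ have $\lambda=2b$ and arbitrary $m\geq2$. They are derived simple, but satisfy neither (J1) nor (J2).

For the bound on $m$, let $A$ have $g=2$, faces $(3,5)$ and $(0,6)$, $d=2$ and Arf invariant $0$. All winding numbers are even, so the factors without a puncture are $k$. By Theorem~\ref{T-simple} and (\ref{E-PH}), the factor containing the puncture has genus $1$. Either its marked face is $(2,0)$ and it has $d=2$, or it is of type (S4) with $d=4$. In the second case $r(A)$ shows that $A$ has the type obtained by joining its two marked faces by one edge. The face $(1,3)$ has $q=0$, and a symplectic basis of the factor has $q=1$ on both curves. So $A$ would have Arf invariant $1$. Hence the Jordan-H\"{o}lder theorem holds for $A$, although $A$ satisfies neither (J1) nor (J2).
\end{remark}

Outside (i)--(iii) we have not found a closed criterion for the Jordan-H\"{o}lder theorem. Propositions~\ref{P-glue} and~\ref{P-real} still describe all recollements, but Lemma~\ref{L-narrow} shows that subset sum conditions enter. The following result shows that an explicit list of all recollements would be harder still.

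\begin{proposition}\label{P-Hur}
Let $\xi,\eta,\zeta$ be partitions of $m$ with $m+2-2g$ parts in total, where $g\geq0$ is an integer. Let $A$ be a connected gentle algebra of genus $g$ with faces $(0,\xi_i)$, $(0,\eta_j)$ and $(\zeta_l,\zeta_l)$, and with $d=1$ if $g\geq1$. Then $\D A$ has a recollement relative to $\D(\prod_i\Lambda_{\xi_i})$ and $\D(\prod_j\Lambda_{\eta_j})$ if and only if there are permutations $x,y$ generating a transitive subgroup of $S_m$ such that $x$, $y$ and $xy$ have cycle types $\xi$, $\eta$ and $\zeta$.
\end{proposition}

\begin{proof}
The algebra $A$ exists by Proposition~\ref{P-real}. The graphs of both products have $m$ vertices, so a gluing with $m$ vertices identifies them all. In each graph, passing to the next marked corner along a face permutes the vertices. This gives permutations $x$ and $y$ of cycle types $\xi$ and $\eta$, and every such pair arises from some gluing. The marked faces of the gluing correspond to the cycles of $xy$, and the gluing is connected if and only if $\langle x,y\rangle$ is transitive. This proves necessity, by Proposition~\ref{P-glue}.

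Conversely, given $x$ and $y$, the gluing with all degrees zero has the faces and the genus of $A$. After capping its punctures, the surface is homotopy equivalent to the graph $H$ of pieces and joins. So by changing the degrees of the joins we can add any class in $H^1(H;\mathbb{Z})$ to the winding numbers. If $g\geq1$, a suitable class coming from the closed surface leaves the faces unchanged and makes $w(\alpha_1)=1$. Then $d=1$, and the gluing has the type of $A$.
\end{proof}

Such permutations exist exactly when the sphere has a connected branched cover with three branch points and ramification $\xi,\eta,\zeta$. Deciding this is the Hurwitz existence problem, for which no general solution is known \cite{CKT}.

\end{document}
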